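\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{On the wave length of periodic Camassa-Holm waves:\\ a short proof by contour integration}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geyer and Villadelprat proved that the wave length of the smooth periodic traveling waves of the Camassa-Holm equation is an increasing, unimodal or decreasing function of the wave height, and they found the parameter range of each case. Their proof depends on large symbolic computations. We give a short and self-contained proof of the complete result that can be checked by hand. Cauchy's theorem expresses the derivative of the period with respect to the energy as an integral against an explicit density, and the arithmetic-geometric mean inequality shows that this density changes sign at most once.
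\end{abstract}

\section{Introduction and main result}

The Camassa-Holm (CH) equation
\begin{equation}\label{CH}
 u_t+2\ka\,u_x-u_{txx}+3\,u\,u_x=2\,u_xu_{xx}+u\,u_{xxx},
\end{equation}
with $\ka\in\R$, is an integrable model for waves in shallow water \cite{CH,CL,FF}. A \emph{traveling wave solution} (TWS) with speed $c\in\R$ is a solution $u(x,t)=\vp(x-ct)$. Its profile satisfies
\begin{equation}\label{ODE}
 \vp''(\vp-c)+\frac{(\vp')^2}{2}+r+(c-2\ka)\,\vp-\frac32\vp^2=0
\end{equation}
for some integration constant $r\in\R$. All TWS, including the weak ones, were classified by Lenells~\cite{Len}. Here we deal with the smooth periodic ones, which are understood to be nonconstant and are identified up to translation. The \emph{wave length} $\la$ of such a solution is its least period, and its \emph{wave height} is $a=\max\vp-\min\vp$.

Our purpose is to give a simple proof of the following theorem of Geyer and Villadelprat~\cite{GV}. To state it we set
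\begin{align*}
 r_2&:=2\ka c+\tfrac12c^2, & r_{b_2}&:=r_2-\bigl(\tfrac{\sqrt6}{3}-\tfrac12\bigr)(c+\ka)^2,\\
 r_1&:=r_2-\tfrac23(c+\ka)^2, & r_{b_1}&:=r_2-\tfrac12(c+\ka)^2,
\end{align*}
so that $r_1<r_{b_1}<r_{b_2}<r_2$ whenever $c\neq-\ka$.

\begin{bigtheo}\label{main}
Equation \eqref{ODE} has smooth periodic solutions if, and only if, $c\neq-\ka$ and $r\in(r_1,r_2)$. In that case they form a continuous family $\{\vp_a\}_{a\in(0,a_M)}$, where $\vp_a$ has wave height $a$, and the wave length $\la(a)$ of $\vp_a$ behaves as follows:
\begin{enumerate}[$(a)$]
\item For $r\in(r_1,r_{b_1}]$ we have $\la'>0$ on $(0,a_M)$.
\item For $r\in(r_{b_1},r_{b_2})$ the function $\la$ has exactly one critical point, and it is a nondegenerate maximum.
\item For $r\in[r_{b_2},r_2)$ we have $\la'<0$ on $(0,a_M)$.
\end{enumerate}
\end{bigtheo}

The proof in \cite{GV} identifies $\la$ with the period function $T(h)$ of a planar center, and then applies a criterion of Garijo and Villadelprat \cite{GaV} that bounds the number of critical periods. Verifying its hypotheses requires resultants, Sturm's theorem and, in the hardest case, a polynomial of degree $44$ whose discriminant has degree $1586$ in the parameter. Three period constants are needed as well. We know of no other proof. The theorem was later used in the stability analysis of the waves~\cite{GMNP}, and the same criterion was applied to the Degasperis-Procesi equation in~\cite{GP}.

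We keep from \cite{GV} the reduction to a period function and the idea of comparing the signs of $T'$ at the two ends of its domain. What is new is the formula
\[
 T'(h)=\int_{h_m}^{\infty}\frac{\rho(u)\,du}{(u-h)^{3/2}},
\]
in which $\rho$ is explicit, negative below a certain level $h_+$ and positive above it. It follows at once that $(h_+-h)^{3/2}\,T'(h)$ is strictly decreasing. One residue then gives the value $r_{b_2}$, and the bifurcation values need no separate treatment.

The general tools behind this argument are classical. Complex analysis was used to count zeros of elliptic integrals by Petrov~\cite{Pet} and critical periods by Gavrilov~\cite{Gav}, and our contour includes the usual steepest descent path through a saddle point. Dividing a kernel by its value at the sign change of the density, and then differentiating, is the device in Laguerre's proof of Descartes' rule of signs, see \cite[Part~V]{PS}. For a different class of centers, Wu and Li~\cite{WL} have recently obtained the signs of higher derivatives of the period from a representation by a positive measure. No result of these works, or of \cite{GaV,GV}, is used below.

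Section~\ref{s2} describes the smooth periodic TWS and reduces Theorem~\ref{main} to a statement on the period function, Theorem~\ref{period}. That statement is proved in Section~\ref{s3}.

\section{Smooth periodic TWS and their period function}\label{s2}

Put
\[
 k:=|c+\ka|,\qquad p:=2(r_2-r),\qquad F(w):=-w^3+2kw^2-pw.
\]
Let $w:=c-\vp$ if $c+\ka\geqslant0$, and $w:=\vp-c$ otherwise. This change preserves wave length and wave height, and it turns \eqref{ODE} into
\begin{equation}\label{eqw}
 2ww''+(w')^2+F'(w)=0.
\end{equation}
Multiplying by $w'$ and integrating, we see that each solution has a constant \emph{energy}
\begin{equation}\label{energy}
 h=w\,(w')^2+F(w).
\end{equation}
The next two results are essentially known \cite{GV,Len}. We prove them to keep the paper self-contained.

\begin{prop}\label{exist}
Equation \eqref{eqw} has a smooth periodic solution of energy $h$ if, and only if, $F-h$ has three roots $0<e_1<e_2<e_3$. This solution is unique up to translation, its range is $[e_1,e_2]$, and its least period is
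\begin{equation}\label{T}
 T(h)=2\int_{e_1}^{e_2}\frac{\sqrt w\,dw}{\sqrt{h-F(w)}}.
\end{equation}
\end{prop}

\begin{proof}
Let $w$ be a smooth periodic solution, with minimum $e_1$ and maximum $e_2>e_1$. Eliminating $w'$ from \eqref{eqw} and \eqref{energy} gives $2w^2(w''-w+k)=-h$. Suppose that $h=0$. Then $w''=w-k$ on the closure of $\{w\neq0\}$, and $w$ attains all of its values on this closure. Evaluating at a minimum and at a maximum we get $e_1\geqslant k\geqslant e_2$, which is absurd.

Hence $h\neq0$, and $w$ never vanishes by \eqref{energy}. Thus \eqref{eqw} is a regular equation along $w$. Since $w$ is not constant, uniqueness of solutions gives $F'(e_1)F'(e_2)\neq0$, so $e_1$ and $e_2$ are simple roots of $F-h$. The third root is $e_3=2k-e_1-e_2$, and
\[
 w\,(w')^2=(w-e_1)(e_2-w)(e_3-w).
\]
If $w$ were negative, then $e_3>0$, and for $e_1<w<e_2$ the right-hand side would be positive while the left-hand side is not. So $e_1>0$, and the same identity now forces $e_3>e_2$.

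Conversely, given three such roots, the curve $wv^2=h-F(w)$, $e_1\leqslant w\leqslant e_2$, is an oval without equilibria in the phase plane $(w,v)=(w,w')$. It is therefore a periodic orbit, and its period $\oint dw/v$ is \eqref{T}. Uniqueness holds because every periodic solution of energy $h$ passes through $(e_1,0)$.
\end{proof}

By Rolle's theorem, three distinct positive roots can only occur if $F'(w)=-3w^2+4kw-p$ has two distinct positive zeros, that is, if
\begin{equation}\label{range}
 0<p<\tfrac43k^2.
\end{equation}
We assume this from now on and write
\[
 \delta:=\sqrt{4k^2-3p},\qquad w_\pm:=\frac{2k\pm\delta}{3},\qquad h_\pm:=F(w_\pm),\qquad h_m:=\min\{0,h_+\}.
\]
Thus $0<w_-<w_+$, and $F$ decreases on $(-\infty,w_-]$, increases on $[w_-,w_+]$ and decreases on $[w_+,\infty)$. As $F(0)=0$, we have $h_-<h_m$. Moreover, $h_+>0$ exactly when $F(w)=w\bigl(k^2-p-(w-k)^2\bigr)$ is positive somewhere on $(0,\infty)$, so that
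\begin{equation}\label{hplus}
 h_+>0\iff p<k^2.
\end{equation}

\begin{lem}\label{height}
The energies of the smooth periodic solutions of \eqref{eqw} are precisely the numbers $h\in(h_-,h_m)$. The wave height is an analytic diffeomorphism $h\longmapsto a(h)$, with $a'>0$, from $(h_-,h_m)$ onto an interval $(0,a_M)$.
\end{lem}

\begin{proof}
By the shape of $F$, the polynomial $F-h$ has three distinct positive roots exactly when $h\in(h_-,h_m)$, and then
\[
 0<e_1<w_-<e_2<w_+<e_3.
\]
The roots are simple, hence analytic in $h$, and $a=e_2-e_1$ satisfies $a'=1/F'(e_2)-1/F'(e_1)>0$. Finally, $a<w_+$, and $a\to0$ as $h\to h_-$.
\end{proof}

It remains to describe the \emph{period function} $T$ on $(h_-,h_m)$. The following result is proved in Section~\ref{s3}.

\begin{theo}\label{period}
Let $p_*:=\bigl(\frac{2\sqrt6}{3}-1\bigr)k^2$. On $(h_-,h_m)$ the following holds:
\begin{enumerate}[$(a)$]
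\item If $k^2\leqslant p<\frac43k^2$, then $T'>0$.
\item If $p_*<p<k^2$, then $T'$ has exactly one zero, and $T''<0$ there.
\item If $0<p\leqslant p_*$, then $T'<0$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $r=r_2-p/2$, the values $p=\frac43k^2,\,k^2,\,p_*,\,0$ correspond to $r=r_1,\,r_{b_1},\,r_{b_2},\,r_2$. By Proposition~\ref{exist} and Lemma~\ref{height}, smooth periodic solutions exist exactly when \eqref{range} holds, which means $c\neq-\ka$ and $r\in(r_1,r_2)$. There is then one solution for each wave height $a\in(0,a_M)$. Normalized by $w(0)=e_1$ and $w'(0)=0$, it depends continuously on $a$. Since $\la(a(h))=T(h)$ and $a'>0$, assertions $(a)$, $(b)$ and $(c)$ follow from those of Theorem~\ref{period}.
\end{proof}

\section{Analysis of the period function}\label{s3}

We begin by writing $T$ as an integral over a path that does not depend on $h$. For $\Im z\geqslant0$, let $\sqrt z$ be the square root in the closed first quadrant. Given $h\in(h_-,h_m)$, define
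\[
 Y(z):=-i\,\sqrt{z-e_1}\,\sqrt{z-e_2}\,\sqrt{z-e_3}.
\]
This function is holomorphic for $\Im z>0$, is continuous for $\Im z\geqslant0$, and satisfies $Y^2=F-h$. On the real axis,
\begin{equation}\label{Y}
 Y=\begin{cases}
 -\sqrt{F-h}&\text{on }(-\infty,e_1),\\
 i\sqrt{h-F}&\text{on }(e_1,e_2),\\
 \sqrt{F-h}&\text{on }(e_2,e_3).
 \end{cases}
\end{equation}
Let $\gamma$ be the upper semicircle with diameter $[0,w_+]$, oriented from $w_+$ to $0$. The singularities of $\sqrt z/Y$ at $e_1$ and $e_2$ are of inverse square root type, so Cauchy's theorem allows us to flatten $\gamma$ onto its diameter. By \eqref{Y}, only $(e_1,e_2)$ contributes to the imaginary part of the integral, and we find $T(h)=2\Im\int_\gamma\sqrt z\,Y^{-1}dz$. As $Y$ does not vanish on $\gamma$, we may differentiate with respect to $h$ to obtain
\begin{equation}\label{dT}
 T'(h)=\Im\int_\gamma\frac{\sqrt z\,dz}{Y(z)^3}.
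\end{equation}
This formula gives the behaviour of $T$ for small waves.

\begin{lem}\label{center}
As $h\to h_-$, the derivative $T'(h)$ tends to a positive multiple of $p-p_*$.
\end{lem}

\begin{proof}
We have $e_1,e_2\to w_-$ and $e_3\to2k-2w_-=w_-+\delta>w_+$. So the integrand in \eqref{dT} converges uniformly on $\gamma$ to
\[
 g(z):=\frac{(w_-+t)^{1/2}}{t^3\,(\delta-t)^{3/2}},\qquad t=z-w_-,
\]
with principal powers. The only singularity of $g$ in the open disc with diameter $[0,w_+]$ is the pole $w_-$, and $g(\bar z)=\overline{g(z)}$. Hence $\Im\int_\gamma g\,dz=\pi\operatorname{Res}_{w_-}g$. Multiplying the two binomial series and using $3w_-=2k-\delta$, we get
\[
 \operatorname{Res}_{w_-}g=\frac{w_-^{1/2}}{\delta^{3/2}}\left(\frac{15}{8\delta^2}+\frac{3}{4\delta w_-}-\frac{1}{8w_-^2}\right)
 =\frac{6k^2-(k+\delta)^2}{6\,w_-^{3/2}\,\delta^{7/2}}.
\]
This has the same sign as $(\sqrt6-1)^2k^2-\delta^2=3(p-p_*)$.
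\end{proof}

Next we move $\gamma$ onto curves along which $F$ is real. One of them is the negative real axis. Since $\Im F(x+iy)=y\bigl(y^2+F'(x)\bigr)$, another one is the arc of hyperbola
\[
 \Gamma:=\Bigl\{x+iy:\ x\geqslant w_+,\ y=\sqrt{3(x-w_-)(x-w_+)}\Bigr\}.
\]
Because $w_\pm>0$, we have $y<\sqrt3\,x$ on $\Gamma$, so that
\begin{equation}\label{sector}
 0<\arg z<\pi/3\quad\text{for all }z\in\Gamma\setminus\{w_+\}.
\end{equation}
At infinity $\arg z\to\pi/3$, and so $F(z)\sim-z^3$ tends to $+\infty$ along $\Gamma$. Since $F'\neq0$ on $\Gamma\setminus\{w_+\}$, it follows that $F$ maps $\Gamma$ bijectively onto $[h_+,\infty)$.

For $u>h_+$, let $\zeta=\zeta(u)$ be the root of $F-u$ on $\Gamma$. For $u>h_m$, let $e=e(u)$ be its root in $(-\infty,w_-)$, which is negative exactly when $u>0$. Define
\[
 A(u):=\frac{\sqrt{|e|}}{|F'(e)|}\ \text{ for }u>0,\qquad
 B(u):=\Im\frac{\sqrt\zeta}{F'(\zeta)}\ \text{ for }u>h_+.
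\]
We extend both functions by zero and set $\rho:=B-A$.

\begin{prop}\label{repr}
For every $h\in(h_-,h_m)$,
\begin{equation}\label{formula}
 T'(h)=\int_{h_+}^\infty\frac{B(u)\,du}{(u-h)^{3/2}}-\int_0^\infty\frac{A(u)\,du}{(u-h)^{3/2}}
 =\int_{h_m}^\infty\frac{\rho(u)\,du}{(u-h)^{3/2}},
\end{equation}
and the integrals converge absolutely.
\end{prop}

\begin{proof}
By Cauchy's theorem we may replace $\gamma$ in \eqref{dT} by the path that follows $\Gamma$ from $w_+$ to a large circle $|z|=R$, runs counterclockwise along this circle to $-R$, and returns to $0$ along the real axis. The integrand is $O(|z|^{-4})$ at infinity. Hence, as $R\to\infty$, the integral over the circular arc tends to zero and the other two converge absolutely. On $\Gamma$ we have $Y=\sqrt{F-h}$, because $Y^2=F-h>0$ there and $Y(w_+)>0$. On the negative axis, $\sqrt z=i\sqrt{|z|}$ and $Y=-\sqrt{F-h}$. Therefore
\[
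 T'(h)=\Im\int_\Gamma\frac{\sqrt z\,dz}{(F(z)-h)^{3/2}}-\int_{-\infty}^0\frac{\sqrt{|w|}\,dw}{(F(w)-h)^{3/2}}.
\]
Taking $u=F$ as the variable in both integrals gives \eqref{formula}.
\end{proof}

\begin{lem}\label{sign}
We have $\rho(u)<0$ for $h_m<u<h_+$, and $\rho(u)>0$ for $u>h_+$.
\end{lem}

\begin{proof}
If $h_m<u<h_+$, then $h_m=0$ and $\rho(u)=-A(u)<0$. Let $u>h_+$. Then $F(z)-u=-(z-e)(z-\zeta)(z-\bar\zeta)$. Writing $\sqrt\zeta=\xi+i\eta$, so that $\zeta-\bar\zeta=4i\xi\eta$, we get
\[
 |F'(e)|=|\zeta-e|^2\quad\text{and}\quad F'(\zeta)=-4i\,\xi\eta\,(\zeta-e).
\]
Since $\sqrt\zeta\,\bar\zeta=|\zeta|(\xi-i\eta)$, this yields
\[
 |F'(e)|\,B(u)=\frac{\Re\bigl(\sqrt\zeta\,(\bar\zeta-e)\bigr)}{4\xi\eta}=\frac{|\zeta|-e}{4\eta}.
\]
The last quantity is positive because $e<w_+<|\zeta|$. This settles the case $u\leqslant0$, in which $A(u)=0$. If $u>0$, then $e<0$. By \eqref{sector} we have $\eta<\sqrt{|\zeta|}\,\sin\frac\pi6=\frac12\sqrt{|\zeta|}$, so the arithmetic-geometric mean inequality gives
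\[
 |F'(e)|\,B(u)>\frac{|\zeta|+|e|}{2\sqrt{|\zeta|}}\geqslant\sqrt{|e|}=|F'(e)|\,A(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}]
If $p\geqslant k^2$, then $h_m=h_+$ by \eqref{hplus}. Thus $\rho>0$ on $(h_m,\infty)$, and \eqref{formula} gives $T'>0$. This proves $(a)$.

Suppose now that $p<k^2$, so that $h_m=0<h_+$. The function
\[
 Q(h):=(h_+-h)^{3/2}\,T'(h)=\int_0^\infty\rho(u)\left(\frac{h_+-h}{u-h}\right)^{3/2}du,\qquad h\in(h_-,0),
\]
has the same sign as $T'$. We may differentiate under the integral sign because $u-h\geqslant|h|>0$, and Lemma~\ref{sign} gives
\begin{equation}\label{dQ}
 Q'(h)=-\frac32\sqrt{h_+-h}\int_0^\infty\frac{(u-h_+)\,\rho(u)}{(u-h)^{5/2}}\,du<0.
\end{equation}
By Lemma~\ref{center}, the limit of $Q$ at $h_-$ is a positive multiple of $p-p_*$. If $p\leqslant p_*$, then $Q<0$ on $(h_-,0)$, which proves $(c)$.

If $p>p_*$, then $Q$ is positive near $h_-$. Let $h\to0^-$ in \eqref{formula}. The integral of $B$ stays bounded, because $h_+>0$. The integral of $A$ tends to $+\infty$ by monotone convergence, because $F'(0)=-p$ gives $A(u)\sim p^{-3/2}\sqrt u$ as $u\to0^+$. Hence $Q\to-\infty$. By \eqref{dQ}, $Q$ has exactly one zero, and at this zero $T''=(h_+-h)^{-3/2}Q'<0$. This proves $(b)$.
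\end{proof}

\begin{obs}
The argument gives more than was stated. In case $(a)$, differentiating \eqref{formula} shows that $T^{(n)}>0$ for every $n\geqslant1$. In cases $(b)$ and $(c)$, inequality \eqref{dQ} says that the wave length is a strictly concave function of $(h_+-h)^{-1/2}$.
\end{obs}

\begin{obs}
The parameter used in \cite{GV} is $\vartheta=\frac16\bigl(\frac{2k}{\delta}-1\bigr)$. Our thresholds $p=k^2$ and $p=p_*$ give $\vartheta=\frac16$ and $\vartheta=-\frac1{10}+\frac{\sqrt6}{15}$, which are the values found there. The expression for $r_{b_2}$ in terms of $c$ and $\ka$ in the preprint version of \cite{GV} contains a misprint: it agrees with ours once the factor $\sqrt6-5$ is replaced by $\sqrt6+5$.
\end{obs}

\end{document}
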